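\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title[Rational strata, ampleness and locality]
{Prescribed dual complexes:\\ rational strata, ampleness and locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

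\maketitle

Let $Y$ be a smooth, complex, projective variety of dimension $n+1\geq 2$ and $D=\sum D_i$ a simple normal crossing ({\it snc}) divisor on it. The {\it strata} of $(Y,D)$ are $Y$ itself and the irreducible components of the intersections of the $D_i$. Their incidences are recorded by the {\it dual complex} $\DD(D)$; see Definition \ref{strata.defn}.

Koll\'ar proved in \cite[Thm.1]{k-snc} that every finite simplicial complex $\CC$ of dimension $\leq n$ arises this way, and that one may also require either that all strata be rational or that $K_Y+D$ be ample. He left open when the two requirements can be combined, and whether pseudomanifolds can be realized with rational strata and nef canonical class \cite[(5.3)]{k-snc}. He also asked for a construction in which each $D_i$ is determined by the link of its vertex \cite[(5.4)]{k-snc}.

This note answers the last question completely. It answers the first two in all dimensions for the mildly singular pairs produced by the minimal model program, and for snc varieties of dimension $\leq 2$.

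With $n\geq 1$ fixed, call $\CC$ {\it $k$-thick} if it is pure of dimension $n$ and every $(n-1)$-face lies in at least $k$ faces of dimension $n$. The singularities we allow are called {\it cdlt}; see Definition \ref{cdlt.defn}. They are the dlt pairs whose strata, as for snc pairs, have no discrepancies in the interval $(-1,0)$.

\begin{thm}\label{ample.thm}
For a finite simplicial complex $\CC$ of dimension $\leq n$, the conditions below are equivalent.
\begin{enumerate}
\item $\CC$ is $3$-thick.
\item $\CC\cong\DD(D)$ for a projective snc pair $(Y,D)$ of dimension $n+1$ such that all strata are rational and $K_Y+D$ is big on every stratum.
\item $\CC\cong\DD(D)$ for a projective cdlt pair $(Y,D)$ of dimension $n+1$ such that all strata are rational and $K_Y+D$ is ample.
\end{enumerate}
\end{thm}

Thus, apart from purity, the obstruction that Koll\'ar found on the 1-dimensional strata is the only one in this class. The nef version applies in particular to every $n$-dimensional pseudomanifold without boundary.

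\begin{thm}\label{nef.thm}
A finite simplicial complex $\CC$ of dimension $\leq n$ is $2$-thick iff $\CC\cong\DD(D)$ for a projective cdlt pair $(Y,D)$ of dimension $n+1$ such that all strata are rational and $K_Y+D$ is nef. In this case one can also arrange that
\begin{enumerate}
\item $K_Y+D$ is semiample, and big on every stratum of dimension $\geq 2$,
\item $Y$ is $\q$-factorial and all strata are terminal, and
\item the non-snc locus of $(Y,D)$ meets every stratum in codimension $\geq 3$.
\end{enumerate}
\end{thm}

By (\ref{nef.thm}.3), if $n=3$ then $D$ is snc except at finitely many terminal points, each lying on a single component. In lower dimensions no exceptions are needed.

\begin{cor}\label{surf.cor}
Let $n\in\{1,2\}$. A nonempty finite simplicial complex is the dual complex of a projective snc variety $X$ of dimension $n$ with rational strata and with $K_X$ nef (resp.\ ample) iff it is $2$-thick (resp.\ $3$-thick).
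\end{cor}

The next result involves no singularities and no hypothesis on $\CC$. It strengthens the ample alternative of \cite[Thm.1]{k-snc} and solves \cite[(5.4)]{k-snc}.

\begin{thm}\label{local.thm}
There are smooth projective varieties $Y(d,m)$ of dimension $d$, for $d,m\geq 0$, with the following property. To every simplicial complex $\CC$ of dimension $\leq n$ with vertices $1,\dots,m$ one can assign an snc divisor $D\subset Y:=Y(n+1,m)$ such that $\DD(D)\cong \CC$ and
\begin{enumerate}
\item $K_Y+D$ and $\OO_Y(-D)|_D$ are ample,
\item for every face $\sigma$, the stratum $D_\sigma=\cap_{i\in\sigma}D_i$, with its boundary, is isomorphic to the pair of dimension $n+1-|\sigma|$ assigned to the link of $\sigma$, whose vertices are renumbered in increasing order, and
\item a $1$-dimensional stratum is rational if it contains at least three $0$-dimensional strata.
\end{enumerate}
\end{thm}

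In particular $D_i\cong Y(n,m_i)$, where $m_i$ is the number of neighbors of the vertex $i$. So, as a variety, $D_i$ depends only on the size of the link. The divisor $D$ is contractible as it stands, which gives the following sharpening of \cite[Thm.2]{k-snc}.

\begin{cor}\label{sing.cor}
Let $\CC$ be a nonempty, connected, finite simplicial complex of dimension $\leq n$. There is a normal, isolated singularity $(x\in X)$ of dimension $n+1$ whose log canonical modification is a log resolution with dual complex $\CC$.
\end{cor}

For triangulated surfaces, snc varieties with rational components and numerically trivial canonical class were built, by a local procedure, in \cite{k-exmp}. From \cite{k-snc} we take the removal of cells by blowing up and the use of a double cover. The hyperplane arrangement used there is replaced by an arrangement of subtori, chosen to make all strata of dimension $\geq 2$ of log general type. The effect of the minimal model program on dual complexes was studied in \cite[Sec.3]{dkx}, and Lemma \ref{persist.lem} is a relative of the collapsing theorem \cite[Thm.19]{dkx}. Existence of minimal models and abundance have recently been announced in general \cite{oai}; we do not use these results. Theorem \ref{local.thm} rests on a higher dimensional version of the classical plumbing construction of surface singularities, cf.\ \cite{grauert}.

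\begin{say}[Open problems]\label{open.say}
Two natural strengthenings are not proved here.
\medskip

(\ref{open.say}.1) Can $(Y,D)$ be taken snc in (\ref{ample.thm}.3) and in Theorem \ref{nef.thm}? We show this for $n=1$ only, and for snc varieties the questions of \cite[(5.3)]{k-snc} remain open when $n\geq 3$. The basic difficulty appears when three pairwise nonadjacent components cross in a threefold. Separating the coordinate planes of $\cc^3$ and passing to the relative log canonical model creates a point of type $\frac12(1,1,1)$.
\medskip

(\ref{open.say}.2) Is there a construction satisfying (\ref{local.thm}.2) whose strata are smooth and rational, if one gives up (\ref{local.thm}.1)?
\end{say}

\section{Dual complexes}

We work over $\cc$ and follow the terminology of \cite{km-book}. A face $\sigma$ of a simplicial complex is viewed as a set of $|\sigma|$ vertices, and $\lk\sigma$ is its link. The empty face is allowed.

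\begin{defn}[Strata]\label{strata.defn}
Let $(Y,D)$ be a dlt pair with $D$ reduced. Its {\it strata} are $Y$ and its log canonical centers. The latter are the irreducible components of the intersections of the $D_i$, and $(Y,D)$ is snc at their generic points. The {\it dual complex} $\DD(D)$ has one $(r-1)$-cell for each stratum of codimension $r\geq 1$. It can be computed on any open set that meets all strata; see \cite[Sec.2]{dkx}.

Every stratum $Z$ is normal, and the Poincar\'e residue map defines a dlt pair $(Z,\Delta_Z)$ such that
$$
(K_Y+D)|_Z\simq K_Z+\Delta_Z;
$$
see \cite[Sec.4.2]{kk-book}. The integral part of $\Delta_Z$ is the {\it boundary} $\partial Z$, the sum of the strata of codimension 1 in $Z$.
\end{defn}

\begin{defn}[Canonical dlt pairs]\label{cdlt.defn}
A pair $(Y,D)$ as above is {\it cdlt} if
$$
a(P,Z,\Delta_Z)\in\{-1\}\cup[0,\infty)
$$
for every stratum $Z$ and every divisor $P$ over $Z$, exceptional or not. In particular $\Delta_Z=\partial Z$. Every snc pair is cdlt.
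\end{defn}

The easy half of Theorems \ref{ample.thm} and \ref{nef.thm} is essentially the observation in \cite[(5.3)]{k-snc}.

\begin{lem}\label{nec.lem}
Let $(Y,D)$ be a projective cdlt pair of dimension $n+1$ with rational strata and simplicial dual complex. If $K_Y+D$ is nef then $\DD(D)$ is $2$-thick. If $K_Y+D$ is big on every stratum then $\DD(D)$ is $3$-thick.
\end{lem}

Proof. A minimal stratum $Z$ has $\Delta_Z=0$ and canonical singularities. In both cases $K_Z$ is pseudo-effective, hence so is the canonical class of a resolution of $Z$. As $Z$ is rational, it is a point. Thus $\DD(D)$ is pure of dimension $n$. An $(n-1)$-face that lies in exactly $k$ faces of dimension $n$ corresponds to a stratum $\p^1$ on which $K_Y+D$ has degree $k-2$. \qed

\begin{say}[Removing cells]\label{remove.say}
Let $(Y,D)$ be an snc pair and $Z$ a minimal stratum of codimension $\geq 2$. Blow up $Z$ and replace $D$ by its birational transform. The result is an snc pair, and its dual complex is $\DD(D)$ without the cell of $Z$ \cite[Par.9]{k-snc}. The other strata are replaced by their birational transforms. By repeating this step we can realize any subcomplex of $\DD(D)$ that contains all the vertices.
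\end{say}

\begin{say}[Results from minimal model theory]\label{mmp.say}
Let $(Y,D)$ be a projective dlt pair with $D$ reduced. It is {\it log abundant} if the Kodaira dimension and the numerical dimension of $(K_Y+D)|_Z$ agree for every stratum $Z$. We use the following theorems.
\begin{enumerate}
\item Let $f:Y\to V$ be a projective morphism such that $-(K_Y+D)$ is nef over $V$ and its restriction to every stratum is big over $V$. Let $\Gamma$ be a reduced union of log canonical centers, with ideal sheaf $I_\Gamma$. Then $R^1f_*I_\Gamma=0$. See \cite[Thm.4.4]{ambro} or \cite[Thm.6.3.5]{fujino}.
\item If $Y$ is $\q$-factorial, one can run a $(K_Y+D)$-MMP with scaling of an ample divisor \cite{bchm}. Only finitely many of the pairs that occur in it are log abundant \cite[Cor.1.2]{hashizume}.
\item If $K_Y+D$ is nef and $(Y,D)$ is log abundant, then $K_Y+D$ is semiample \cite[Thm.4.2]{fg}.
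\end{enumerate}
\end{say}

\section{Construction of pairs with rational strata}

Every stratum of an arrangement of translated subtori is rational, however large the degrees are. We use this freedom to make $K_Y+D$ big on the strata. Set $N:=n+1\geq 2$. First we choose the characters.

\begin{lem}\label{lattice.lem}
For every $m$ there are a number $G$ and vectors $u_1,\dots,u_m\in\z^N$ such that
\begin{enumerate}
\item any $N$ or fewer of the $u_i$ are linearly independent,
\item any $N-1$ or fewer of the $u_i$ span a subgroup of index $\leq G$ in its saturation, and
\item $\max_{i\in S}|\langle u_i,v\rangle|>4G$ for every $0\neq v\in\z^N$ and every set $S$ of $N+1$ indices.
\end{enumerate}
\end{lem}

Proof. Put $c:=2^m$ and $G:=c^{N-1}$. Call $(u_1,\dots,u_i)$ admissible if, for every $\sigma\subset\{1,\dots,i\}$ with $|\sigma|\leq N-1$, the vectors indexed by $\sigma$ are independent and span a subgroup of index $\leq c^{|\sigma|}$ in its saturation $\Lambda_\sigma$.

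Assume that $(u_1,\dots,u_{i-1})$ is admissible and let $\sigma\subset\{1,\dots,i-1\}$ have at most $N-2$ elements. Then $\z^N/\Lambda_\sigma\cong\z^r$ with $r\geq 2$. The vectors $u\in\z^N$ whose image in $\z^r$ is $g$ times a primitive vector have density $g^{-r}/\zeta(r)$. Adjoining such a $u$ to $\sigma$ multiplies the index by $g$. The vectors whose image is $0$ or has $g>c$ therefore have density at most $\sum_{g>c}g^{-2}<1/c$. There are at most $2^{m-1}$ sets $\sigma$, so the admissible choices of $u_i$ have lower density $\geq\frac12$. In particular they are Zariski dense. By induction on $i$, the admissible $m$-tuples are Zariski dense in $(\cc^N)^m$. They all satisfy (2).

For $S$ as in (3), let $A_S$ be the $(N+1)\times N$ matrix with rows $u_i$, $i\in S$. For $0\neq w\in\z^S$, the determinant of $(A_S\,|\,w)$ is a nonzero polynomial in the $u_i$. Choose an admissible tuple that satisfies (1) and for which these determinants are nonzero for the finitely many $(S,w)$ with $\max_i|w_i|\leq 4G$. If $0\neq v\in\z^N$ then $w:=A_Sv$ is nonzero by (1), and $\det(A_S\,|\,w)=0$. This gives (3). \qed

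\begin{prop}\label{big.prop}
Let $\CC$ be $2$-thick. There is a projective snc pair $(Y,D)$ of dimension $n+1$ with rational strata such that $\DD(D)\cong\CC$ and $K_Y+D$ is big on every stratum of dimension $\geq 2$.
\end{prop}

Proof. Let $1,\dots,m$ be the vertices of $\CC$ and take $u_i$ as in Lemma \ref{lattice.lem}. Choose real numbers $c_i>0$ such that no $N+1$ of the affine hyperplanes $\bigl(\langle u_i,y\rangle=\log c_i\bigr)\subset\rr^N$ meet. Consider the hypersurfaces
$$
\bigl(x^{u_i}=c_i\bigr)\subset(\cc^*)^N.
$$
No $N+1$ of them meet, as one sees by applying $\log|\cdot|$. By (\ref{lattice.lem}.1) they form an snc divisor.

For $|\sigma|\leq N$, the intersection of the hypersurfaces indexed by $\sigma$ is a finite union of translates of a subtorus $T_\sigma$, whose cocharacter lattice is
$$
\sigma^\perp:=\{v\in\z^N:\langle u_i,v\rangle=0\ \mbox{for all}\ i\in\sigma\}.
$$
The positive real points of this intersection form a nonempty, connected set. Let $H_\sigma$ be the component that contains them. Then $H_\tau\subset H_\sigma$ whenever $\sigma\subset\tau$. So the strata $\{H_\sigma:\sigma\in\CC\}$ define a subcomplex, isomorphic to $\CC$, of the dual complex of $H:=\sum_iH_{\{i\}}$.

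Compactify $\bigl((\cc^*)^N,H\bigr)$ to a projective snc pair and remove the other cells as in Paragraph \ref{remove.say}. We get $(Y,D)$ with $\DD(D)\cong\CC$. The stratum $Z$ of a face $\sigma$ is birational to $H_\sigma\cong T_\sigma$, hence rational.

Assume now that $d:=\dim Z=N-|\sigma|\geq 2$. The link of $\sigma$ has at least $d+1$ vertices. Indeed, $\sigma$ lies in an $(n-1)$-face, which in turn lies in two $n$-faces. Let $J$ be a set of $d+1$ vertices of $\lk\sigma$. For $j\in J$ write
$$
u_j|_{\sigma^\perp}=g_j\bar u_j,
$$
where $\bar u_j$ is primitive and $g_j>0$. Since $|\sigma|+1\leq N-1$, we have $g_j\leq G$ by (\ref{lattice.lem}.2). Applying (\ref{lattice.lem}.3) to $S=\sigma\cup J$ gives
$$
\tsum_{j\in J}|\langle\bar u_j,v\rangle|>4\quad\mbox{for every}\quad 0\neq v\in\sigma^\perp.
\eqno{(\ref{big.prop}.1)}
$$

Identify $H_\sigma$ with $T_\sigma$ by a translation. Then $H_{\sigma\cup\{j\}}$ is a fiber of the character $\chi_j$ given by $\bar u_j$. Let $V\supset T_\sigma$ be a smooth, projective toric variety on which every $\chi_j$ extends to a morphism to $\p^1$. Let $F_j\subset V$ be the closure of $H_{\sigma\cup\{j\}}$; it is the fiber of $\chi_j$ over a point of $\cc^*$.

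We claim that $\sum_jF_j$ is snc. This is known on the open orbit. If $F_j$ meets a smaller orbit $O$, then $\bar u_j$ lies in the character lattice of $O$, which has rank $<d$. Any $d$ of the $\bar u_j$ are independent, so those that lie in this lattice are independent. The corresponding $\chi_j$ thus have independent differentials along $O$, proving the claim.

It follows that $\bigl(V,\frac12\sum_jF_j\bigr)$ is canonical \cite[2.31]{km-book}. The birational transforms of the $F_j$ on $Z$ are components of $\partial Z$. Hence, for even $k>0$, there is an inclusion of spaces of pluricanonical forms
$$
H^0\bigl(V,k(K_V+\tfrac12\tsum_jF_j)\bigr)\subset H^0\bigl(Z,k(K_Z+\partial Z)\bigr).
\eqno{(\ref{big.prop}.2)}
$$

Let $V_\rho$ be the toric divisors of $V$ and $v_\rho\in\sigma^\perp$ the primitive generators of their rays. Adding the fibers of $\chi_j$ over $0$ and $\infty$ shows that $2F_j\sim\sum_\rho|\langle\bar u_j,v_\rho\rangle|V_\rho$. Therefore
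$$
K_V+\tfrac12\tsum_jF_j\simq\tsum_\rho\Bigl(-1+\tfrac14\tsum_j|\langle\bar u_j,v_\rho\rangle|\Bigr)V_\rho.
$$
All coefficients are positive by (\ref{big.prop}.1). The toric boundary supports an ample divisor, so this divisor is big. By (\ref{big.prop}.2), so is $K_Z+\partial Z=(K_Y+D)|_Z$. \qed

\section{Minimal and canonical models}

Next we pass to a minimal model. To see that no cell is lost on the way, it is enough to watch the 1-dimensional strata.

\begin{lem}\label{persist.lem}
Let $(Y,D)$ and $f:Y\to V$ be as in (\ref{mmp.say}.1), with $\dim Y\geq 2$ and $f_*\OO_Y=\OO_V$. If $f$ contracts no $1$-dimensional stratum, then $f$ is an isomorphism near every $0$-dimensional stratum.
\end{lem}

Proof. Let $\Gamma$ be the union of the 1-dimensional strata. By (\ref{mmp.say}.1), the map $\OO_V\to f_*\OO_\Gamma$ is surjective. Since $f|_\Gamma$ is finite, it is a closed embedding.

Near a 0-dimensional stratum $p$, the variety $Y$ is smooth and $\Gamma$ is the union of the coordinate axes. Hence $T_p\Gamma=T_pY$ and $df_p$ is injective. Thus $p$ is an isolated point of its fiber. The fibers are connected, so $f$ is finite over a neighborhood of $f(p)$. There it is an isomorphism since $f_*\OO_Y=\OO_V$. \qed

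\begin{say}[Proof of Theorem \ref{nef.thm}]\label{pf.nef}
One direction is Lemma \ref{nec.lem}. Conversely, let $\CC$ be 2-thick and let $(Y^0,D^0)$ be the pair given by Proposition \ref{big.prop}. Run an MMP with scaling of an ample divisor
$$
(Y^0,D^0)\dashrightarrow(Y^1,D^1)\dashrightarrow\cdots.
$$
These pairs are $\q$-factorial and dlt. Set $L^i:=K_{Y^i}+D^i$.
\medskip

{\it Step 1: the strata survive.} Assume that $\DD(D^i)\cong\CC$. A 1-dimensional stratum of $(Y^i,D^i)$ has at least 2 boundary points, so $L^i$ has degree $\geq 0$ on it. By Lemma \ref{persist.lem}, the next extremal contraction is an isomorphism near the 0-dimensional strata. Since $\CC$ is pure, every stratum contains one of these. So no stratum lies in the exceptional locus. A step of the MMP creates no new log canonical centers \cite[3.38]{km-book}. Thus the strata of $(Y^{i+1},D^{i+1})$ are the birational transforms of those of $(Y^i,D^i)$. They are rational and $\DD(D^{i+1})\cong\CC$.
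\medskip

{\it Step 2: discrepancies on the strata.} Fix $i$ and let $Y^\circ$ be the open set on which the first $i$ steps are all isomorphisms. It meets every stratum, and $(Y^i,D^i)$ is snc on it. Let $W$ be the normalization of the closure of $Y^\circ$ in $Y^0\times\cdots\times Y^i$, with projections $p$ to $Y^0$ and $q$ to $Y^i$. The negativity lemma \cite[3.39]{km-book}, applied to each step, gives
$$
p^*L^0=q^*L^i+F,\quad\mbox{where}\quad F\geq 0\quad\mbox{and}\quad\supp F=W\setminus Y^\circ.
$$
Let $Z^0\subset Y^0$ and $Z\subset Y^i$ be corresponding strata. Restrict this equality to their birational transform $Z_W\subset W$. The two residue maps agree over $Y^\circ$, hence
$$
a(P,Z,\Delta_Z)=a(P,Z^0,\partial Z^0)+\mult_P\bigl(F|_{Z_W}\bigr)
\eqno{(\ref{pf.nef}.1)}
$$
for every divisor $P$ over $Z$. The first summand is an integer $\geq -1$. If it equals $-1$ then the center of $P$ is a stratum, so the second summand is 0. This shows that $(Y^i,D^i)$ is cdlt and that
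$$
\mbox{if } a(P,Z,\Delta_Z)\leq 0\ \mbox{ then the center of $P$ on $Z$ meets $Y^\circ$.}
\eqno{(\ref{pf.nef}.2)}
$$
In particular every prime divisor of $Z$ meets $Y^\circ$, so $F|_{Z_W}$ is exceptional over $Z$. Thus $L^i|_Z$ is the push-forward of $p^*L^0|_{Z_W}$, and it is big if $\dim Z\geq 2$.

On the 1-dimensional strata, which are copies of $\p^1$, the degree of $L^i$ is $\geq 0$. So every $(Y^i,D^i)$ is log abundant. By (\ref{mmp.say}.2), the MMP stops with a pair $(Y,D)$. As $K_Y+D$ is big, this is a minimal model, and $K_Y+D$ is semiample by (\ref{mmp.say}.3). We have proved everything except the claims on the singularities.
\medskip

{\it Step 3: the strata are terminal.} Let $Z$ be a stratum of $(Y,D)$. Since $Y$ is $\q$-factorial, the components of $\partial Z$ are $\q$-Cartier, hence so is $K_Z$. Suppose that $P$ is exceptional over $Z$ and $a(P,Z,0)\leq 0$. Then $a(P,Z,\partial Z)\leq 0$, so by (\ref{pf.nef}.2) the center of $P$ meets the smooth locus of $Z$. This is impossible. Thus $Z$ is terminal, and in particular smooth in codimension 2.
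\medskip

{\it Step 4: the snc locus.} Let $Z\subset Z'$ be strata with $\dim Z'=\dim Z+1$ and let $z$ be a smooth point of $Z$. We claim that $Z'$ is smooth at $z$.

The divisor $Z\subset Z'$ is $\q$-Cartier; let $r$ be its index at $z$. By (\ref{pf.nef}.2), it is Cartier outside a subset of codimension $\geq 2$ in $Z$. Work near $z$ and let $\pi:\tilde Z'\to Z'$ be the index 1 cover of this divisor \cite[5.19]{km-book}. It has degree $r$, it is \'etale where $Z$ is Cartier, and $\pi^{-1}(z)$ is a single point. The pair $(Z',Z)$ is plt, so $\tilde Z:=\pi^{-1}(Z)$ is normal by \cite[5.20 and 5.51]{km-book}. The map $\tilde Z\to Z$ is \'etale in codimension 1, hence \'etale by purity. Thus $r=1$. So $Z$ is a smooth Cartier divisor at $z$, which proves the claim.

Now let $z\in Y$ be a smooth point of the smallest stratum that contains it. By the claim, every stratum through $z$ is smooth at $z$. If $Z'$ is one of them and $z\in D_j\not\supset Z'$, then the Cartier divisor $D_j|_{Z'}$ is generically reduced, hence reduced and smooth at $z$. So $(Y,D)$ is snc at $z$. Consequently, the non-snc points on a stratum $Z$ are singular points of strata contained in $Z$. By Step 3 they have codimension $\geq 3$ in $Z$. \qed
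\end{say}

\begin{say}[Proof of Theorem \ref{ample.thm}]
By Lemma \ref{nec.lem}, each of (\ref{ample.thm}.2) and (\ref{ample.thm}.3) implies (\ref{ample.thm}.1).

Let $\CC$ be 3-thick. For the pair in Proposition \ref{big.prop}, the divisor $K_Y+D$ then has positive degree on the 1-dimensional strata. This gives (\ref{ample.thm}.2).

For the same reason, on the minimal model $(Y,D)$ of Paragraph \ref{pf.nef}, the semiample divisor $K_Y+D$ is big on every stratum. Let $f:Y\to Y^c$ be the contraction it defines and set $D^c:=f_*D$. Then $K_{Y^c}+D^c$ is ample and its pull-back is $K_Y+D$.

The morphism $f$ is generically finite on every stratum, so Lemma \ref{persist.lem} applies to it. Hence $f$ is an isomorphism at the generic point of every stratum. The log canonical centers of $(Y^c,D^c)$ are the images of those of $(Y,D)$. Thus $(Y^c,D^c)$ is dlt, its dual complex is $\CC$ and its strata are rational. The analog of (\ref{pf.nef}.1) holds for $f$ with $F=0$, so $(Y^c,D^c)$ is cdlt. This gives (\ref{ample.thm}.3). \qed
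\end{say}

\begin{say}[Proof of Corollary \ref{surf.cor}]
Necessity is proved as in Lemma \ref{nec.lem}. In the nef case take $X=D$ from Theorem \ref{nef.thm}; it is snc by (\ref{nef.thm}.3). For the ample case we argue directly, since the canonical model may contract $(-2)$-curves.

Let $B$ be a projective snc curve whose components are rational and carry at least 3 nodes each. Embed $B$ by a line bundle of large degree and project it generically to $\p^2$. The image is a nodal curve of degree $e\geq 7$. Blowing up the new nodes gives a smooth rational surface $S\supset B$. If $H$ is the pull-back of a line and $E$ the exceptional divisor, then $B\sim eH-2E$, so
$$
K_S+B\simq\tfrac12B+\bigl(\tfrac e2-3\bigr)H.
$$
The left side is positive on the components of $B$ and of $E$. The right side is positive on all other curves. The formula then shows that $(K_S+B)^2>0$, so $K_S+B$ is ample. This settles $n=1$, with a smooth rational ambient surface.

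Let $n=2$ and let $\CC$ be 3-thick. For each edge $\{i,j\}$ take a curve $C_{ij}\cong\p^1$ with one marked point for each triangle containing the edge. For fixed $i$, join the $C_{ij}$ at corresponding marked points. We get a curve $B_i$ as above, with dual graph $\lk i$. Let $S_i\supset B_i$ be the surface just constructed. Gluing $S_i$ to $S_j$ along $C_{ij}$ gives a compact snc surface $X$ with $\DD(X)\cong\CC$. Since $K_X|_{S_i}=K_{S_i}+B_i$ is ample for every $i$, the divisor $K_X$ is ample and $X$ is projective. \qed
\end{say}

\section{A local construction}

For Theorem \ref{local.thm} we build the strata in order of increasing dimension. Given the $D_i$, we plumb disc bundles over them and embed the result into a projective variety. The normal bundles have to match along all intersections. This becomes automatic if each of them is a fixed power of the log canonical bundle.

We start with the embedding step.

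\begin{lem}\label{alg.lem}
Let $U$ be a complex manifold of pure dimension $d\geq 2$ and $E\subset U$ a compact snc divisor. Assume that $-E$ and $K_U+E$ are ample on every irreducible component of $E$. Then a neighborhood of $E$ has an open embedding into a smooth, connected, projective variety $Y$ such that
\begin{enumerate}
\item $K_Y+D$ is ample for every union $D$ of connected components of $E$, including $D=0$, and
\item there is a birational morphism from $Y$ to a normal projective variety that is an isomorphism over the complement of a finite set and has each connected component of $E$ as a fiber.
\end{enumerate}
\end{lem}

Proof. Let $E_a$ be the connected components of $E$. Their normal bundles are negative. By Grauert's criterion \cite[\S 3]{grauert}, each $E_a$ can be contracted to a normal, isolated singularity. Since $-E_a$ is relatively ample, the contraction is the blow-up of an ideal of finite colength. Isolated singularities are algebraic \cite{artin68}, \cite[Thm.3.8]{artin69}. So our singularity is analytically isomorphic to a point $x_a$ of a normal projective variety $X_a$.

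Choose finite surjections $p_a:X_a\to\p^d$. After composing them with general automorphisms of $\p^d$, the points $p_a(x_a)$ are distinct and $p_b$ is \'etale over $p_a(x_a)$ for $b\neq a$. The fiber product of all the $X_b$ over $\p^d$ is then \'etale over a neighborhood of $x_a\in X_a$, hence normal there. Take an irreducible component of it that dominates $\p^d$. (If $E$ is empty, take $\p^d$.) This component maps onto every $X_a$, so it contains a point $x'_a$ over each $x_a$.

Resolve all singularities other than the $x'_a$ to get a projective variety $X'$. Blowing up the above ideals at the $x'_a$ gives $g:Y'\to X'$, where $Y'$ is smooth, projective and contains a neighborhood of $E$.

The divisor $K_{Y'}=(K_{Y'}+E)-E$ is $g$-ample. Choose a very ample $M$ on $X'$ such that $K_{Y'}+g^*M$ is ample. Let $X\to X'$ be the double cover branched along a general member of $|2M|$ and set $Y:=Y'\times_{X'}X$. Then $Y$ is smooth and connected, and $K_Y$, the pull-back of $K_{Y'}+g^*M$, is ample. Over a small neighborhood of $x'_a$ the cover has two disjoint sheets. Choosing one of them for each $a$ embeds a neighborhood of $E$ into $Y$, and $Y\to X$ is as in (2).

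Let $D$ be as in (1). For small $t>0$, the divisor $K_Y+(1+t)D$ is ample on $D$. It is also positive on every curve not contained in $D$, so it is nef. As $K_Y$ is ample, so is $K_Y+D$. \qed

\begin{defn}[Tubes]\label{tube.defn}
Let $Z$ be a complex manifold with an snc divisor $\partial Z$; we suppress $\partial Z$ from the notation. Set
$$
\NN_Z:=\omega_Z(\partial Z)^{\otimes(-4)}.
$$
For a finite set $\sigma$, let $T(Z,\sigma)$ be the total space of $\bigoplus_{i\in\sigma}\NN_Z$, with fiber coordinates $x_i$. Its boundary is the preimage of $\partial Z$ together with the divisors $(x_i=0)$, which we label by $i$.

Wedging with $\bigwedge_{i\in\sigma}dx_i/x_i$ identifies $\NN_{T(Z,\sigma)}$ with the pull-back of $\NN_Z$. This does not depend on the local trivializations. Nor does it depend on an ordering of $\sigma$, since the exponent is even. For disjoint $\rho$ and $\sigma$ we thus get canonical, associative identifications
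$$
T\bigl(T(Z,\rho),\sigma\bigr)=T(Z,\rho\cup\sigma).
\eqno{(\ref{tube.defn}.1)}
$$
An open embedding of pairs $\phi:Z'\to Z$ identifies $\phi^*\NN_Z$ with $\NN_{Z'}$. So it induces an open embedding $T(\phi,\sigma):T(Z',\sigma)\to T(Z,\sigma)$, compatibly with composition and with (\ref{tube.defn}.1). If $\NN_Z$ has a Hermitian metric, we give $\NN_{T(Z,\sigma)}$ the pull-back metric.
\end{defn}

\begin{say}[Proof of Theorem \ref{local.thm}]\label{pf.local}
In this proof the vertices of every complex are totally ordered, and links inherit the order. Two complexes are identified if there is an order preserving isomorphism between them; such an isomorphism is unique.

By induction on $d$ we construct the following for all complexes $\CC$ of dimension $<d$.
\begin{enumerate}
\item A projective snc pair $P_d(\CC)=(Y,D)$ of dimension $d$ with $\DD(D)=\CC$, such that $K_Y+D$ and $4(K_Y+D)-D$ are ample. The variety $Y=Y(d,m)$ depends only on $d$ and the number $m$ of vertices.
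\item For every nonempty face $\sigma$, a germ along the zero section of a holomorphic open embedding of pairs
$$
\phi^{\CC}_\sigma:T\bigl(P_{d-|\sigma|}(\lk\sigma),\sigma\bigr)\to P_d(\CC),
$$
which preserves the labels of the boundary divisors. For a face that is a disjoint union of nonempty sets $\sigma$ and $\rho$, we require that
$$
\phi^{\CC}_{\sigma\cup\rho}=\phi^{\CC}_\sigma\circ T\bigl(\phi^{\lk\sigma}_\rho,\sigma\bigr).
$$
\item A Hermitian metric on $\NN_{P_d(\CC)}$ such that the germs $\phi^{\CC}_\sigma$ preserve the metrics.
\end{enumerate}
For $d=0$ there are no vertices and we take a point. Let $d\geq 1$.
\medskip

{\it Plumbing.} For a nonempty face $\sigma$ of $\CC$, set $Z_\sigma:=P_{d-|\sigma|}(\lk\sigma)$ and $T_\sigma:=T(Z_\sigma,\sigma)$. For $\sigma\subsetneq\tau$ we have germs of open embeddings
$$
\psi_{\sigma\tau}:=T\bigl(\phi^{\lk\sigma}_{\tau\setminus\sigma},\sigma\bigr):T_\tau\to T_\sigma.
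$$
By (2) for $\lk\sigma$, they satisfy $\psi_{\sigma\tau}\circ\psi_{\tau\upsilon}=\psi_{\sigma\upsilon}$. By (3), $\psi_{\sigma\tau}$ preserves the metric on $\NN$ and the functions $|x_i|$ for $i\in\sigma$.

Fix $\delta>0$ such that these maps are defined, injective and have the above properties on the polydisc bundles of radius $\delta$. For $\epsilon<\delta$ put
$$
U_\sigma:=\bigl(|x_i|<\epsilon\ \mbox{for all}\ i\in\sigma\bigr)\subset T_\sigma,
$$
and view $U_\tau$ as an open subset of $U_\sigma$ via $\psi_{\sigma\tau}$.

We claim that, for small $\epsilon$, the intersection $U_{ij}\cap U_{ik}\subset U_i$ equals $U_{ijk}$ if $\{i,j,k\}$ is a face, and is empty otherwise. In the second case this holds since $Z_{ij}$ and $Z_{ik}$ are disjoint compact sets. In the first case $Z_{ij}\cap Z_{ik}=Z_{ijk}$, so for small $\epsilon$ the intersection lies in the polydisc bundle of radius $\delta$ over $Z_{ijk}$. There $U_{ij}$ is given by $|x_i|,|x_j|<\epsilon$ and $U_{ik}$ by $|x_i|,|x_k|<\epsilon$. This proves the claim.

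Therefore the cocycle condition holds and we can glue the $U_i$ along the $U_{ij}$. Each map $U_{ij}\to U_i\times U_j$ is proper, because $Z_{ij}$ is compact, $|x_i|$ is a function on $U_i$ and $|x_j|$ is a function on $U_j$. So the result is a Hausdorff complex manifold $U(\CC)$ of dimension $d$.

The zero sections $D_i:=Z_i$ form a compact snc divisor $D(\CC)\subset U(\CC)$. It induces the given boundary on each $U_i$, its dual complex is $\CC$, and $D_\sigma=Z_\sigma$. The metrics on the $\NN_{U_i}$ agree on the overlaps. The normal bundle of $D_i$ is $\NN_{Z_i}$, hence
\begin{align*}
\bigl(K_{U(\CC)}+D(\CC)\bigr)|_{D_i}&\sim K_{Z_i}+\partial Z_i,\\
-D(\CC)|_{D_i}&\sim 4(K_{Z_i}+\partial Z_i)-\partial Z_i.
\end{align*}
Both are ample by (1) for $\lk i$.
\medskip

{\it Embedding.} If $d=1$ then $U(\CC)$ consists of $m$ discs. We embed them into $Y(1,m):=\p^1$ if $m\geq 3$, and into a curve of genus 2 otherwise. Then (1) holds; for $\p^1$ the two degrees are $m-2$ and $3m-8$.

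If $d\geq 2$, let $(U,E)$ be the disjoint union of the pairs $\bigl(U(\CC),D(\CC)\bigr)$ over the finitely many complexes $\CC$ of dimension $<d$ with vertices $1,\dots,m$. Let $Y=Y(d,m)$ be given by Lemma \ref{alg.lem} and set $P_d(\CC):=\bigl(Y,D(\CC)\bigr)$. For $D=D(\CC)$, both $K_Y+D$ and
$$
4(K_Y+D)-D=K_Y+3(K_Y+D)
$$
are ample by (\ref{alg.lem}.1). So (1) holds.

In both cases let $\phi^{\CC}_\sigma$ be the germ of the inclusion $U_\sigma\subset U(\CC)$. Then (2) holds by the definition of the $\psi_{\sigma\tau}$. To get (3), extend the metric from a neighborhood of $D$ to $Y$ by a partition of unity. This completes the induction.

The pair $P_{n+1}(\CC)$ satisfies (\ref{local.thm}.1). Its strata are the $Z_\sigma$, analytically and hence algebraically, which is (\ref{local.thm}.2). Finally (\ref{local.thm}.3) follows from the choice of $Y(1,m)$. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{sing.cor}]
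Take $(Y,D)=P_{n+1}(\CC)$. By (\ref{alg.lem}.2), the connected divisor $D$ is contracted to a point $x$ of a normal variety. Over a small affine neighborhood $X$ of $x$, the contraction is a log resolution with reduced exceptional divisor $D$. Since $K_Y+D$ is ample, it is the log canonical modification of $X$. \qed
\end{say}

\end{document}
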